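# Source unfoldings of convex polyhedra from all closed convex curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itoh, O'Rourke and Vîlcu proposed to unfold a convex polyhedron by cutting the cut locus of a closed curve and opening the curve at one point. They asserted that the result does not overlap for convex curves that live on a cone to both sides. We prove that every simple closed convex polygonal curve can be opened so that this unfolding does not overlap. No cone hypothesis is needed, and the opening depends only on the side lengths and angles of the curve. If the curve encloses curvature at least π, every opening works. For each smaller positive curvature we give an example in which the opening prescribed by Itoh, O'Rourke and Vîlcu overlaps. We also show that a single angle arbitrarily little above π can force overlap for every opening.

## 1. Introduction

Let $P$ be the surface of a convex polyhedron, and let $Q$ be an oriented simple closed polygonal curve on $P$. Let $D$ and $E$ be the closed discs to its left and right. A *corner* of $Q$ is a point where the left angle differs from $\pi$. The curve is *convex* if all left angles are at most $\pi$, and is a *quasigeodesic* if this holds on both sides. Let $\omega$ be the total curvature of the vertices interior to $D$.

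The *source unfolding from $Q$* opens $Q$ at one point $g$ and develops it in the plane. Every shortest path to $Q$ is then attached at its endpoint. Section 2 gives the details. The unfolding *does not overlap* if it is injective on the complement of the cuts; its boundary is allowed to touch itself.

### Previous results

The source unfolding [11] and the star unfolding [3] from a point do not overlap. The star unfolding was extended to quasigeodesic loops by Itoh, O'Rourke and Vîlcu [6], and to certain geodesic arcs by Kiazyk and Lubiw [8].

The source unfolding from a closed curve is due to Itoh, O'Rourke and Vîlcu [7]. They say that $Q$ *lives on a cone* to one side if a neighbourhood of $Q$ on that side embeds isometrically in a cone, with $Q$ surrounding the apex. It is *visible* if each generator of the cone meets it once. They open $Q$ at a point nearest to the apex and make two assertions:

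- [7, Theorem 1]: if $Q$ lives visibly on a cone to one side, that half of $P$ unfolds without overlap.
- [7, Theorem 2]: if $Q$ is convex and lives visibly on cones to both sides, all of $P$ unfolds without overlap.

The curves they list as covered are quasigeodesics and convex curves through at most one vertex (see [10]). They ask for the largest class of curves for which these theorems hold.

Demaine and Lubiw [5] proved non-overlap of a different unfolding based on a convex curve, the *sun unfolding*. On the convex side it cuts a shortest path from each vertex to the curve, in place of the cut locus. It therefore severs the curve once for each enclosed vertex.

### New results

**Theorem 1.** *Let $Q$ be any convex curve on $P$.*

*(a) There is an opening for which the source unfolding of $P$ from $Q$ does not overlap. The opening depends only on the side lengths and left angles of $Q$. If $Q$ has a corner, then $g$ can be taken to be a corner, so that $D$ is cut only along its cut locus.*

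*(b) If $\omega\ge\pi$ or $\omega=0$, every opening works.*

The curve may pass through any number of vertices, and nothing is assumed about its right side. In particular, all quasigeodesic loops are covered, since they are convex to one side. Section 6 extends the theorem to curves with circular arcs.

**Theorem 2.**

*(a) For every $\omega\in(0,\pi)$ there is a convex curve on a right prism, through no vertex and enclosing curvature $\omega$, for which $D$ overlaps itself under the opening prescribed in [7]. The same happens for a quasigeodesic on another convex polyhedron.*

*(b) For every $\kappa>0$ there is a curve on a right prism for which $D$ overlaps itself under every opening. The curve passes through no vertex and lives visibly on a cone to both sides. All its left angles are at most $\pi$, except for one, which is less than $\pi+\kappa$.*

Thus [7, Theorem 1] is false and cannot be repaired by moving $g$. The construction used for [7, Theorem 2] fails even for quasigeodesics, so Theorem 1(a) also supplies a valid proof for the curves considered there.

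Theorem 2 shows that both thresholds in Theorem 1 are best possible: the bound $\pi$ on the angles, and the bound $\pi$ on $\omega$. We do not classify the individual nonconvex curves that happen to unfold.

The proof of Theorem 1 shows that, for the right opening, the directions of the developed shortest paths form a monotone vector field. For paths whose directions differ by at most $\pi$, this follows from a study of inner parallel curves. For the other pairs we go round $Q$ the opposite way, and the opening is chosen to give the resulting correction term the right sign.

## 2. The construction

### The developed curve

Let $Q$ be convex, of length $L$, and parametrized periodically by arc length. Its *sides* are the arcs between consecutive corners; a side may pass through vertices of $P$. By Gauss–Bonnet, the total turn of $Q$ is
$$\tau=2\pi-\omega\in[0,2\pi].$$

Let $\gamma:\mathbb R\to\mathbb R^2$ be the development of $Q$, with the same lengths and left angles. Then $\gamma(s+L)=M\gamma(s)$, where $M$ is a rigid motion with rotation angle $\tau$. If $0<\tau<2\pi$, we put the origin at the fixed point of $M$. If $\tau=2\pi$, then $D$ is a flat disc and $M$ is the identity.

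Write $u(\theta)=(\cos\theta,\sin\theta)$ and $T(\theta)=u(\theta+\pi/2)$. Suppose $Q$ has $n\geq1$ corners. The sides $e_i$ of $\gamma$, $i\in\mathbb Z$, have directions $T(\theta_i)$, where
$$0<\theta_{i+1}-\theta_i<\pi,\qquad \theta_{i+n}=\theta_i+\tau .$$
The vector $u(\theta_i)$ points to the right of $e_i$.

A *normal* is a pair $(s,\theta)$ such that either $s$ is on $e_i$ and $\theta=\theta_i$, or $s$ is the corner between $e_i$ and $e_{i+1}$ and $\theta\in[\theta_i,\theta_{i+1}]$. If $\tau=0$, then $\gamma$ is a line and all normals have the same angle. Normals are linearly ordered along $\gamma$.

An *opening* is a normal $(s_0,\sigma)$, and $g=Q(s_0)$.

### Projections

A *projection* is a shortest path from a point to $Q$, and its *foot* is its end on $Q$. A point is *regular* if it is interior to a projection. We use the following standard facts.

- A projection has no vertex of $P$ in its interior. At its foot it makes angles at least $\pi/2$ with $Q$.
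- A regular point has exactly one projection.
- The regular points form an open dense set. The closure of the remaining points of $P\setminus Q$ is the *cut locus* $C$, a finite graph of segments and parabolic arcs.

A projection in $D$ therefore meets a side perpendicularly, away from the corners. A projection perpendicular to $e_i$ at a non-corner $s$ is labelled by the normal $(s,\theta_i)$.

Projections in $E$ can also end at a corner whose right angle is $\pi+\varphi$ with $\varphi\ge0$. They form a fan of angle $\varphi$. The total angle at the corner is at most $2\pi$, so $\varphi\le\theta_{i+1}-\theta_i$. Choose one maximal projection in the fan as a *seam*, and attach the two parts of the fan rigidly to the adjacent sides. These parts receive normal angles in
$$[\theta_i,\theta_i+\varphi_1]\quad\text{and}\quad[\theta_{i+1}-\varphi_2,\theta_{i+1}],\qquad \varphi_1+\varphi_2=\varphi .$$
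At corners other than $g$ the seam is arbitrary. At $g$ we require $\theta_i+\varphi_1\le\sigma\le\theta_{i+1}-\varphi_2$, which can always be arranged. If $g$ is not a corner, the maximal projections with foot $g$ are also seams.

### The unfolding

Each regular point $x$ off the seams now has a unique label $(s,\theta)$ strictly between $(s_0,\sigma)$ and $(s_0+L,\sigma+\tau)$. Its *depth* $t$ is its distance from $Q$, taken positive in $D$ and negative in $E$. The label and the depth determine $x$. Put
$$\Phi(x)=\gamma(s)-t\,u(\theta).$$

The nodes of $C$ are the vertices of $P$ on it, its points on $Q$, its branch points and the ends of seams. We cut all seams and all of $C$, with one exception: at each corner other than $g$, the open edge of $C$ that issues into $D$ is left uncut. Let $U$ be the complement of the cuts.

The map $\Phi$ extends to a local isometry $U\to\mathbb R^2$. This is clear along projections and across the sides of $Q$. An uncut edge bisects a flat corner of $D$, so the layouts on its two sides agree near the corner, and hence along the whole edge. These edges join the pieces belonging to consecutive sides, so $U$ is connected.

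The map $\Phi:U\to\mathbb R^2$ is the source unfolding. On $D$ it is the layout of [7], with $g$ left free.

## 3. Convex chains

In Sections 3 and 4 we assume $\tau>0$.

A *chain* is a sequence of points $p_i$, $i\in\mathbb Z$, with
$$p_{i+n}=Mp_i,\qquad p_i-p_{i-1}=a_iT(\theta_i),\qquad a_i\ge0 .$$
Its $i$-th side is $[p_{i-1},p_i]$. Points of this side have normal angle $\theta_i$, and $p_i$ has all normal angles in $[\theta_i,\theta_{i+1}]$. The *support function* of the chain is
$$k(\theta)=\langle p_i,u(\theta)\rangle\qquad(\theta_i\le\theta\le\theta_{i+1}).$$
It is continuous and $\tau$-periodic. The curve $\gamma$ is itself a chain, and we call its support function $h$.

**Lemma 3.** *If a point $p$ of a chain has normal angle $\theta$, and $|\theta'-\theta|\le\pi$, then $\langle p,u(\theta')\rangle\le k(\theta')$.*

*Proof.* Suppose $\theta'\ge\theta$; the other case is symmetric. Walk from $p$ to a point with normal angle $\theta'$. Each side traversed has $\theta\le\theta_i\le\theta'$, so $\langle T(\theta_i),u(\theta')\rangle=\sin(\theta'-\theta_i)\ge0$. ∎

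For $\pi<\tau<2\pi$ define
$$m(\sigma)=\min\Big\{\tfrac12\big(h(\sigma-\lambda)+h(\sigma+\mu)\big):\ \lambda,\mu\ge0,\ \lambda+\mu\le\tau-\pi\Big\}.$$
This function is continuous and periodic, and it depends only on $\gamma$. We will open $Q$ where $m$ is largest.

**Lemma 4.** *Let $\pi<\tau<2\pi$. Suppose a chain has $k\le h-t$ for a constant $t$, and let $\sigma$ maximize $k$. Then $m(\sigma)\ge t$.*

*Proof.* Let $p$ and $p'$ be the first and last points of the chain with normal angle $\sigma$. The left and right derivatives of $k$ at $\sigma$ are $\langle p,T(\sigma)\rangle$ and $\langle p',T(\sigma)\rangle$, and the first is at most the second. At a maximum both must therefore vanish. Hence $p=Hu(\sigma)$, where $H=\max k$.

By Lemma 3,
$$k(\sigma\pm\lambda)\ge H\cos\lambda\qquad(0\le\lambda\le\pi).$$
Taking $\lambda=\pi$ gives $H\ge-H$, so $H\ge0$. For $\lambda,\mu\ge0$ with $\lambda+\mu\le\pi$ we conclude that
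$$h(\sigma-\lambda)+h(\sigma+\mu)\ge2t+H(\cos\lambda+\cos\mu)\ge2t .\qquad∎$$

## 4. Inner parallel curves

Let $\rho$ be the distance to $Q$ on $D$, and let $r=\max\rho$. Call a parameter $s$ *alive at time $t$* if $Q(s)$ is the foot of a projection in $D$ of length greater than $t$.

The next lemma rests on the concavity of $\rho$, which goes back to Cheeger and Gromoll [4] in the smooth case. We include the polyhedral argument.

**Lemma 5.** *For $0\le t<r$, the set $D_t=\{\rho\ge t\}$ is a disc bounded by the convex polygonal curve $Q_t=\{\rho=t\}$, which has at least one corner. The foot map sends the open sides of $Q_t$, isometrically and in cyclic order, onto disjoint open intervals in the sides of $Q$. The union of these intervals is the set of parameters alive at time $t$.*

*Proof.* The case $t=0$ is clear, so let $t>0$.

*The function $\rho$ is piecewise affine.* Triangulate $D$ by triangles lying in faces of $P$. A segment in a face is the unique shortest path between its ends, so a projection meets each triangle in a connected set. Hence only finitely many sequences of triangles occur along projections. Laying these flat shows that, on each triangle, $\rho$ agrees at every point with one of finitely many affine functions. Since $\rho$ is continuous, it is piecewise affine.

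*The function $\rho$ is concave.* Consider a shortest path in $D$ between two interior points. It avoids $Q$, because $Q$ is convex, and it has no vertex in its interior. Let $x$ be an interior point of the path. Laying flat a neighbourhood of a projection of $x$ gives an affine function that bounds $\rho$ from above near $x$ and equals $\rho$ at $x$. So $\rho$ is concave along the path.

*The set $D_t$ is a convex disc.* By concavity, $\{\rho>t\}$ contains the shortest paths in $D$ between its points, and its closure is $D_t$. Near a point $x\in Q_t$, the set $\{\rho>t\}$ is a finite union of open sectors. There is only one sector, since otherwise a shortest path between nearby points in different sectors would leave the set.

The sector omits all directions making an angle less than $\pi/2$ with a projection of $x$. Its angle is therefore at most $\pi$. So $D_t$ is a connected surface with convex polygonal boundary. Its complement in the sphere $P$ is connected, because projections join $D\setminus D_t$ to $E$. Hence $D_t$ is a disc.

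*The foot map.* On $D_t$ we have $\rho=t+\operatorname{dist}(\cdot,Q_t)$. Consequently a projection of length greater than $t$ crosses $Q_t$ at a non-corner.

Conversely, let $y$ be a non-corner of $Q_t$. The angle outside $D_t$ at $y$ is at most $\pi$, and a projection of $y$ makes an angle at least $\pi/2$ with both directions of $Q_t$. So the projection is unique and perpendicular to $Q_t$, and it extends as a projection into $D_t$.

Near $y$, the foot map is the orthogonal projection between two parallel segments of a flat strip. Projections from distinct non-corners are disjoint arcs across the annulus between $Q_t$ and $Q$, so the cyclic order is preserved. Finally, $Q_t$ has a corner, since otherwise a circle would map locally isometrically into an open side of $Q$. ∎

When the sides of $Q_t$ are laid out in the plane, gaps appear between them. The next proposition fills these gaps convexly.

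**Proposition 6.** *For every $t\in[0,r)$ there is a chain such that:*

1. *$a_i\le|e_i|$ for all $i$;*
2. *$k\le h-t$;*
3. *if $s$ is on $e_i$ and is alive at time $t$, then $\gamma(s)-tu(\theta_i)$ lies on the $i$-th side of the chain.*

*Proof.* Call $t$ *good* if such a chain exists. The chain $\gamma$ shows that $0$ is good.

Suppose good times increase to a limit $t<r$. Every parameter alive at time $t$ is alive at all earlier times, and there is at least one such parameter. By (1) and (3), the corresponding chains have a convergent subsequence. Its limit shows that $t$ is good.

It remains to show that if $t$ is good, then so is $t+\varepsilon$ for all small $\varepsilon>0$.

Call an index $i$ *live* if $e_i$ has a parameter alive at time $t$. Let $i<j$ be consecutive live indices, and put $\delta=\theta_j-\theta_i$. By Lemma 5, the last alive interval of $e_i$ and the first alive interval of $e_j$ correspond to consecutive sides of $Q_t$. These meet at a corner $x$ with interior angle $\beta\in(0,\pi)$. We claim that
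$$\delta\le\pi-\beta. \tag{4.1}$$

For $t=0$ this is an equality. For $t>0$, take points $y,y'\in Q_t$ just before and just after $x$. The path $yxy'$, the projections of $y$ and $y'$, and the arc of $Q$ between their feet bound a disc in the annulus between $Q_t$ and $Q$. This disc has four right angles, an angle $\beta'\le2\pi-\beta$ at $x$, and total turn $\delta$ along $Q$. If $\omega'\ge0$ is the curvature inside it, Gauss–Bonnet gives
$$\delta+2\pi+(\pi-\beta')+\omega'=2\pi .$$
This proves (4.1).

Now translate the vertices $p_i,\dots,p_{j-1}$ by $\varepsilon V$, where
$$V=-\frac{u\big((\theta_i+\theta_j)/2\big)}{\cos(\delta/2)}
=-u(\theta_i)-\tan\tfrac\delta2\,T(\theta_i)
=-u(\theta_j)+\tan\tfrac\delta2\,T(\theta_j).$$
Do this for every pair of consecutive live indices. Each vertex is moved once, and the relation $p_{l+n}=Mp_l$ is preserved.

A side that is not live is merely translated. A live side moves inward by $\varepsilon$, and each of its ends retreats along it by the corresponding amount $\varepsilon\tan(\delta/2)$. So (1) is preserved.

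For $\theta\in[\theta_i,\theta_j]$ we have $\langle V,u(\theta)\rangle\le-1$. So (2) holds at time $t+\varepsilon$.

For (3), take a point of $Q_t$ at a small distance $\xi$ from $x$. The inward perpendicular at this point meets the bisector at $x$ after length $\xi\tan(\beta/2)$, and beyond that it is not a shortest path to $Q_t$. So between times $t$ and $t+\varepsilon$, the two alive intervals adjacent to $x$ retreat by at least $\varepsilon\cot(\beta/2)$. By (4.1),
$$\cot(\beta/2)\ge\tan(\delta/2).$$
The alive points therefore stay between the ends of their sides. For small $\varepsilon$ each live side still has an alive point, so its new length is nonnegative. The new sequence is thus a chain satisfying (1)–(3). ∎

**Corollary 7.** *Let a regular point off the seams have depth $t$ and label $(s,\theta)$, where the label may be shifted by any number of periods. Put $z=\gamma(s)-tu(\theta)$. Then*
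$$\langle z,u(\theta')\rangle\le h(\theta')-t\qquad\text{whenever }|\theta'-\theta|\le\pi, \tag{4.2}$$
*with equality for $\theta'=\theta$. For two such points with $|\theta'-\theta|\le\pi$,*
$$\langle z'-z,\ u(\theta')-u(\theta)\rangle\ge0. \tag{4.3}$$

*Proof.* If $t>0$, apply Lemma 3 to the chain of Proposition 6. If $t<0$, apply Lemma 3 to $\gamma$ and use $-t\cos(\theta'-\theta)\le-t$. This gives (4.2), and the equality is immediate.

It follows that $\langle z'-z,u(\theta')\rangle\ge t-t'$ and $\langle z-z',u(\theta)\rangle\ge t'-t$. Adding these gives (4.3). ∎

## 5. Proof of Theorem 1

**Proposition 8.** *Let $(s_0,\sigma)$ be an opening. Suppose that $\tau\le\pi$, or that $\tau=2\pi$, or that $\pi<\tau<2\pi$ and $m(\sigma)\ge r$. Then any two regular points $x,x'$ off the seams, with normal angles $\theta,\theta'$, satisfy*
$$\langle\Phi(x')-\Phi(x),\ u(\theta')-u(\theta)\rangle\ge0. \tag{5.1}$$
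*Moreover, $\Phi$ is injective on $U$.*

*Proof.* Order the points so that $\sigma\le\theta\le\theta'\le\sigma+\tau$, and put $\delta=\theta'-\theta$. If $\delta=0$, then (5.1) is trivial. If $0<\delta\le\pi$, it is (4.3).

Suppose $\delta>\pi$, and put $\eta=\tau-\delta\in[0,\tau-\pi)$. Write
$$z=\Phi(x)=Au(\theta)+BT(\theta),\qquad z'=\Phi(x')=A'u(\theta')+B'T(\theta').$$
The left side of (5.1) equals
$$G=(A+A')(1-\cos\delta)+(B'-B)\sin\delta .$$

Shifting the label of $x$ by one period replaces $z$ by
$$Mz=Au(\theta'+\eta)+BT(\theta'+\eta).$$
Since $\eta<\pi$, we can apply (4.3) to $z'$ and $Mz$. This gives
$$(A+A')(1-\cos\eta)+(B-B')\sin\eta\ge0 .$$
For $\eta>0$ it follows that
$$B'-B\le(A+A')\tan(\eta/2). \tag{5.2}$$
If $\eta=0$, then $s'<s+L$ and $\gamma$ is straight between these parameters, with direction $T(\theta')$. So $B'\le B$, and (5.2) holds again.

As $\sin\delta\le0$, inequality (5.2) yields
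$$G\ge(A+A')\big(1-\cos\delta+\sin\delta\tan\tfrac\eta2\big)
=2(A+A')\,\frac{\sin(\delta/2)\,\sin(\tau/2)}{\cos(\eta/2)} .$$
If $\tau=2\pi$, the right side is zero. If $\tau<2\pi$, put $\mu=\theta-\sigma$ and $\lambda=\sigma+\tau-\theta'$. These are nonnegative, and their sum is $\eta<\tau-\pi$. Both depths are at most $r$, so
$$A+A'=h(\sigma+\mu)+h(\sigma-\lambda)-t-t'\ge2m(\sigma)-2r\ge0 .$$
This proves (5.1).

Next suppose that $\Phi(x)=\Phi(x')$ for regular points off the seams.

If $u(\theta)\ne u(\theta')$, move $x$ along its projection so that its depth increases by a small $\varepsilon>0$. Then (5.1) gives $\varepsilon\langle u(\theta),u(\theta')-u(\theta)\rangle\ge0$, which is false.

So $\delta=0$ or $\delta=2\pi$. If $\delta=0$, then $\gamma$ is straight between $s$ and $s'$. Hence $s=s'$ and $t=t'$, and so $x=x'$. If $\delta=2\pi$, then $M$ is the identity, and the same reasoning gives $(s',\theta')=(s+L,\theta+\tau)$. This is impossible, since both labels lie strictly within one period.

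Thus the local isometry $\Phi$ is injective on an open dense subset of $U$. If two points of $U$ had the same image, they would have disjoint neighbourhoods mapping isometrically onto one disc. The images of the dense open subset in these two neighbourhoods would then intersect, a contradiction. ∎

*Proof of Theorem 1.* Part (b) is the case $\tau\le\pi$ or $\tau=2\pi$ of Proposition 8.

If $\pi<\tau<2\pi$, let $\sigma$ maximize $m$. By Proposition 6 and Lemma 4, $m(\sigma)\ge t$ for every $t<r$. Hence $m(\sigma)\ge r$, and Proposition 8 applies. The choice of $\sigma$ depends only on $\gamma$. Finally, when $\tau>0$, every real number is a normal angle at some corner, so $g$ can be taken to be a corner. ∎

**Finding the opening.** For $\pi<\tau<2\pi$, a good opening can be found by a linear program with $n+1$ variables and $2n$ constraints. The side lengths $a_i$ of a chain are linear in $k(\theta_1),\dots,k(\theta_n)$. Maximize $t$ subject to
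$$a_i\ge0,\qquad k(\theta_i)\le h(\theta_i)-t\qquad(1\le i\le n).$$
For $\theta\in[\theta_i,\theta_{i+1}]$, the vector $u(\theta)$ is a nonnegative combination of $u(\theta_i)$ and $u(\theta_{i+1})$ with coefficient sum at least $1$. So for $t\ge0$ the constraints imply $k\le h-t$ everywhere. The optimum is at least $r$ by Proposition 6. By Lemma 4 it is finite, and any maximizer $\sigma$ of an optimal $k$ has $m(\sigma)\ge r$.

## 6. Curves with circular arcs

Let $Q$ be a simple closed curve made of finitely many segments and circular arcs, with $D$ locally convex along $Q$. The definitions of $\gamma$, normals, $h$, $m$ and $\Phi$ carry over, with $\theta$ varying continuously along the arcs. Theorem 1 remains true, except that $g$ need not be a corner.

To see this, inscribe polygons $Q_\nu$ in $Q$ with mesh tending to zero. Include among their vertices the corners of $Q$ and the vertices of $P$ on $Q$. For large $\nu$, the polygon $Q_\nu$ lies in a flat collar of $D$. It is convex, it has the same $\tau$ and $M$, and its development is inscribed in $\gamma$. So $h_\nu\to h$ uniformly and $r_\nu\to r$. When $\pi<\tau<2\pi$, this gives $\max m\ge r$.

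A regular point $x\in D$ has a unique projection, so its projections to $Q_\nu$ converge to that one. For large $\nu$ they lie in a flat neighbourhood of it. They therefore place $x$ at the same point $z$ of the plane, with depths $t_\nu\to t$ and normal angles $\theta_\nu\to\theta$.

By continuity, (4.2) for $Q_\nu$ also holds at endpoints of projections. It passes to the limit for $|\theta'-\theta|<\pi$, and then extends to $|\theta'-\theta|=\pi$ by continuity. For $x\in E$, the proof of (4.2) is unchanged. The proofs of (4.3) and Proposition 8 now apply as written.

## 7. Proof of Theorem 2

Both examples concern only the half $D$. Whether or not $Q$ is convex, $\Phi$ lays out each projection in $D$ at its foot on $\gamma|_{(s_0,s_0+L)}$, preserving its angles with the curve.

The overlap comes from a known mechanism: a cut that leaves a vertex of small curvature and then turns through an acute angle [1, 9]. We arrange for the cut locus to contain such a turn.

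### A common model

Let $\varepsilon,\alpha>0$ with $\varepsilon<\pi/2$ and $\varepsilon+\alpha<\pi$. Use coordinates $z=(z_1,z_2)$, and put
$$v=(1,-\tan\tfrac\varepsilon2),\qquad v'=(1,b),\qquad b>0 .$$
Let $N$ be the wedge at $v$ spanned by $u(-\varepsilon)$ and $u(0)$. Let $N'$ be the wedge at $v'$ spanned by $u(0)$ and $u(\alpha)$.

Remove the interiors of both wedges from the plane, and glue together the two rays of each. The resulting surface $S$ consists of the top face and three lateral faces of an unbounded right prism. The segment $vv'$ is a top edge, and the glued rays are lateral edges. So every bounded part of $S$ lies on an ordinary right prism. The curvatures at $v$ and $v'$ are $\varepsilon$ and $\alpha$.

In each example we choose an angle $\varphi\in(0,\pi-2\varepsilon)$ and a polygon $K$ with sides on the lines
$$\ell_1:\langle z,u(-\varepsilon)\rangle=2,\qquad \ell_2:\langle z,u(0)\rangle=2,\qquad \ell_3:\langle z,u(\varphi)\rangle=2 .$$
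The polygon will contain the segment $vv'$, the disc of radius $2$ about $(0,0)$, and the unit discs about $v$ and $v'$. Its boundary will cross each ray of the wedges once, perpendicularly, at distance $1$ from the apex.

Then $K$ minus the wedges glues to a disc $D\subset S$. Its boundary $Q$, oriented counterclockwise, avoids the vertices and is straight across the glued rays.

The function $\operatorname{dist}(\cdot,\partial K)$ takes equal values at glued points. It therefore defines a $1$-Lipschitz function on $D$ that vanishes on $Q$. Consequently, *a shortest segment from a point of $K$ to $\partial K$ is a projection in $D$ if it misses the wedges.*

Let $R$ be the rotation about $v$ by $-\varepsilon$, and put
$$q=(2,0),\qquad w=R(0,0)=2\tan\tfrac\varepsilon2\;u(\tfrac\pi2-\varepsilon).$$
Since $0<\varphi<\pi-2\varepsilon$,
$$\langle w,u(-\varepsilon)\rangle=0<\langle w,u(0)\rangle=|w|\sin\varepsilon<|w|\sin(\varepsilon+\varphi)=\langle w,u(\varphi)\rangle. \tag{7.1}$$
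So $w$ is strictly closer to $\ell_3$ than to $\ell_1$ or $\ell_2$. Let $w^*$ be its orthogonal projection onto $\ell_3$.

**Lemma 9.** *Suppose that:*

- *$w^*$ is interior to a side of $K$ and is the unique nearest point of $\partial K$ to $w$;*
- *the segment $ww^*$ misses both wedges;*
- *the counterclockwise arc of $\partial K$ from $w^*$ to $q$ misses $N'$.*

*If $g$ lies in the open counterclockwise arc of $Q$ from $q$ to $w^*$, then the unfolding of $D$ overlaps.*

*Proof.* The arc of $Q$ from $w^*$ to $q$ does not contain $g$, so it is developed in one piece. Normalize $\Phi$ to be the identity near $w^*$. All points near $w$ are regular, with feet near $w^*$. So $\Phi$ is the identity on a neighbourhood of $w$.

On its way to $q$, the arc crosses the glued ray of $N$ and no other. Hence $\Phi=R$ along the projection from $(0,0)$ to $q$. As $\xi\downarrow0$, the regular point $(\xi,0)$ tends to $(0,0)\ne w$, while its image tends to $w$. For small $\xi$, that image is also the image of a different regular point near $w$. ∎

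To find the cone on which $Q$ lives, we use Alexandrov's vertex merging [2], as in [10]. Take two copies of a triangle with base $vv'$ and base angles $\varepsilon/2$ and $\alpha/2$. Glue them together along their other two sides. Slit $S$ along $vv'$ and insert this doubled triangle.

The points $v$ and $v'$ become flat, and $S$ becomes a cone $\Lambda$ whose apex is the tip of the triangles. A two-sided neighbourhood of $Q$ is unchanged, so $Q$ lives on $\Lambda$ to both sides. The cone on which a curve lives to a given side is unique [10, Lemma 3].

### Part (a)

Given $\omega\in(0,\pi)$, put $\alpha=\omega-\varepsilon$. Choose $\varepsilon$ so small that
$$\alpha+2\varepsilon<\pi,\qquad 2\tan\tfrac\varepsilon2<\tan\tfrac\alpha2 .$$
For instance, $\varepsilon=30^\circ$ and $\alpha=90^\circ$ work for $\omega=120^\circ$.

Set $\varphi=\alpha$ and $b=\tan(\alpha/2)$. Let $K$ be the intersection of a large square centred at the origin with the three half-planes that are bounded by $\ell_1,\ell_2,\ell_3$ and contain the origin. Then $K$ has the properties required above, and $Q$ is convex and encloses curvature $\omega$. A convex curve is visible from the apex of its cone [10, Theorem 1], so $Q$ satisfies the hypotheses of both theorems of [7].

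We check the hypotheses of Lemma 9. By (7.1), $w^*$ is the unique nearest boundary point to $w$. The segment $ww^*$ lies in $\{z_2>0\}$, so it misses $N$. On this segment
$$\langle z,T(\alpha)\rangle\ge-|w|>-\tan\tfrac\alpha2 ,$$
whereas $\langle z,T(\alpha)\rangle\le-\tan(\alpha/2)$ on $N'$. So the segment misses $N'$, and $w^*$ comes after $N'$ on $\ell_3$. Thus Lemma 9 applies.

It remains to locate the point of $Q$ nearest to the apex of $\Lambda$. The inserted triangle has altitude $\tan\frac\varepsilon2\tan\frac\alpha2$, and the foot of this altitude is
$$c=\big(1,\ \tan\tfrac\alpha2-\tan\tfrac\varepsilon2\big).$$
A path from the apex to $Q$ needs at least the altitude to leave the doubled triangle. It then needs length at least $1$ to get from $vv'$ to $Q$. Both bounds are attained together, and only by going to $c$ and following the unique projection of $c$. The opening prescribed in [7] is therefore at
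$$g=\big(2,\ \tan\tfrac\alpha2-\tan\tfrac\varepsilon2\big).$$
This point lies on $\ell_2$ strictly between $q$ and $N'$. By Lemma 9, the unfolding of $D$ overlaps.

Finally, glue two copies of $D$ along $Q$. The result is a polyhedral sphere with total angle at most $2\pi$ at every point. By Alexandrov's theorem [2], it is the surface of a convex polyhedron. On it $Q$ is a simple closed quasigeodesic, with the same half $D$, the same left cone and the same point $g$. ∎

### Part (b)

Fix $\psi\in(0,\pi/6]$ with $2\psi<\kappa$. Put $\varphi=\pi-\psi$ and $\alpha=\varepsilon$, where $\varepsilon<\psi/2$ will be taken small.

Let $K^-$ be the intersection of the three half-planes with the strip $|z_2|\le3$. Let $K$ be the union of $K^-$ and its mirror image in the line $z_2=3$, and let $v'$ be the mirror image of $v$. Then $N'$ is the mirror image of $N$, and $K$ has the required properties.

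The line $\ell_3$ meets the mirror line at $z_1=-(2-3\sin\psi)/\cos\psi<0$. This point is the only reflex corner of $Q$, and its angle is $\pi+2\psi<\pi+\kappa$.

For small $\varepsilon$, the point $w$ is close to the origin. By (7.1), its unique nearest boundary point is $w^*$, which is close to $(-2\cos\psi,\,2\sin\psi)$. The segment $ww^*$ lies in $\{z_1<1\}$, so it misses both wedges. The arc from $w^*$ to $q$ lies in $\{z_2<3\}$, so it misses $N'$.

By Lemma 9, every opening with $g\in\{z_2\ge3\}$ gives an overlap. By symmetry, so does every opening with $g\in\{z_2\le3\}$.

It remains to check that $Q$ is visible on $\Lambda$. Develop $Q$ starting on $\ell_2$, between the wedges. The apex develops to the fixed point of $M$, and $M$ is the composition of the rotations by $-\varepsilon$ about $v$ and $v'$. This fixed point is the tip of an isosceles triangle on $vv'$ with base angles $\varepsilon/2$. As $\varepsilon\to0$ it tends to $(1,3)$.

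Meanwhile, the sides in one period of $\gamma$ tend to the sides of the polygon $K$ obtained for $\varepsilon=0$. Each of those sides has $(1,3)$ strictly on its left. So for small $\varepsilon$, the polar angle about the apex increases strictly along $Q$. Since $Q$ is simple and surrounds the apex, it meets each generator exactly once. ∎
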